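# Minor monotonicity of nullity pairs by a single minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abiad, Curtis, Flagg, Hall, Lin and Shader proved that allowing a nullity pair with the strong nullity interlacing property is monotone under rooted minors. We give a short, self-contained proof. One quadratic form encodes all deletions and contractions at once, and the required matrix comes from minimizing one function. The proof uses no inverse or implicit function theorem and no transversality theory. The only analysis needed is compactness and the vanishing of a derivative at a minimum.

## 1. Introduction

Graphs are finite and simple, and matrices are real. For a graph $G$, let $\mathcal S(G)$ be the set of symmetric matrices $A$ indexed by $V(G)$ such that, for $u\ne v$, we have $A_{uv}\neq0$ exactly when $uv$ is an edge.

Fix a vertex $i$, the *root*, and let $A(i)$ be $A$ with row and column $i$ deleted. The *nullity pair* of $A$ is $(\operatorname{null}A,\operatorname{null}A(i))$. The matrix $A$ has the *strong nullity interlacing property* (SNIP) if $X=0$ is the only symmetric matrix such that
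$$A\circ X=0,\qquad I\circ X=0,\qquad AX\text{ vanishes outside row }i.$$
Here $\circ$ is the entrywise product.

The rooted graph $(G,i)$ is a *rooted minor* of $(H,i)$ if it is obtained from $(H,i)$ by deleting edges, deleting isolated vertices other than the root, and contracting edges. When an edge at the root is contracted, the new vertex becomes the root.

**Theorem 1** (Minor Monotonicity, [1, Theorem 1.3]). *Let $(G,i)$ be a rooted minor of $(H,i)$. If some $A\in\mathcal S(G)$ has nullity pair $(k,\ell)$ and the SNIP, then some $A'\in\mathcal S(H)$ has nullity pair $(k,\ell)$ and the SNIP.*

### Previous proofs

The only proof of Theorem 1 that I know is the original one in [1, Section 6]. The 2026 sequel [2] quotes the theorem from there. That proof has four stages.

1. It computes tangent and normal spaces and shows that the SNIP is equivalent to surjectivity of a derivative (Propositions 6.4 and 6.5).
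2. It applies the inverse function theorem to undo deletions (Lemmas 6.7 and 6.9).
3. It applies that theorem again, to a second map built from a nonlinear operation $\uplus$, to make parts of two rows proportional (Lemma 6.12).
4. It undoes one contraction by a congruence and carries the tangent space condition through that congruence (Lemma 6.10).

The unrooted analogues use the strong Arnold property. They are due to Colin de Verdière [6, 7] and to Barioli, Fallat and Hogben [4]; see also van der Holst, Lovász and Schrijver [8]. These proofs also rest on transversality. The most elementary unrooted proof I know is by Arav, Hall, Li and van der Holst [3]. They characterize the strong Arnold property as surjectivity of the derivative of a Schur complement map. They then treat deletion and contraction separately, using a small parameter and the implicit function theorem.

### What is new

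The contribution is the proof in Section 2, which uses no result from the papers cited. It makes two simplifications.

- **The whole minor is handled at once.** We use one explicit family of matrices, affine in the unknown entries. There are no separate deletion and contraction lemmas.
- **One compactness argument gives both the nullity pair and the SNIP.** Suppose our minimizer failed to have either property. In both cases we get an approximate solution $X$, of norm one, of the equations defining the SNIP for $A$. A limit of these is an exact solution, which is impossible. So the SNIP is used directly as defined, and neither a surjectivity criterion nor an inverse function theorem is needed.

Section 3 notes that the same proof preserves inertia and works for any number of roots, including none.

### Credit for ideas

Padding with an identity block and using congruences that respect the root both come from [1]. Viewing a contracted edge as an edge of very large weight goes back to Colin de Verdière [6, 7]. Replacing the implicit function theorem by a penalized minimization is a classical device in proofs of the Lagrange multiplier rule [5, 9]. Using an unsquared norm to obtain a multiplier of norm one is familiar from the extremal principle of variational analysis [10, Chapter 2]. I have not seen this method applied to minor monotonicity.

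## 2. Proof of Theorem 1

Give symmetric matrices the inner product $\langle X,Y\rangle=\operatorname{tr}(XY)$ and its norm. Let $\mathcal W(G)$ be the vector space of symmetric matrices supported on the diagonal and the edges of $G$. A *witness* for $A\in\mathcal S(G)$ is a nonzero symmetric $X\perp\mathcal W(G)$ such that $AX$ vanishes outside row $i$. Thus $A$ has the SNIP exactly when it has no witness.

Call an invertible matrix $T$ *rooted* if $T^\top e_i=e_i$, that is, if $(Ty)_i=y_i$ for all $y$. Such a $T$ maps the hyperplane $y_i=0$ onto itself. For symmetric $Z$, the matrix $Z(i)$ represents the restriction of the form $y^\top Zy$ to this hyperplane. Hence
$$Z\text{ and }T^\top ZT\text{ have the same nullity pair whenever }T\text{ is rooted.}\tag{1}$$

### Step 1. A common vertex set

For $a\in V(G)$, let $V_a$ be the set of vertices of $H$ that are merged into $a$. These *branch sets* are disjoint and connected in $H$, and $i\in V_i$. For each edge $e=ab$ of $G$, choose an edge $u_ev_e$ of $H$ with $u_e\in V_a$ and $v_e\in V_b$.

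Identify each $a$ with one vertex of $V_a$, taking $i$ itself in $V_i$. Choose a spanning tree of each $H[V_a]$. For $v\in V_a\setminus\{a\}$, the *parent* $p(v)$ is the next vertex on the tree path from $v$ to $a$. No other vertex has a parent. The edges of $H$ now fall into three disjoint classes:

- the tree edges $vp(v)$;
- the chosen edges $u_ev_e$;
- the set $F$ of all remaining edges.

Add the vertices of $V(H)\setminus V(G)$ to $G$ as isolated vertices, and replace $A$ by $A\oplus I$. The nullity pair is unchanged. The SNIP is also kept: a witness for $A\oplus I$ must vanish in the new rows, and by symmetry in the new columns, so it restricts to a witness for $A$.

From now on $V(G)=V(H)$, and $A_{vv}=1$ whenever $v$ has a parent.

### Step 2. One quadratic form in two sets of variables

For real $t$, define the substitution $x=T_ty$ recursively by
$$x_v=\begin{cases}x_{p(v)}+t\,y_v&\text{if $v$ has a parent,}\\ y_v&\text{otherwise.}\end{cases}$$
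For $t\neq0$ we can solve for $y$, and $x_i=y_i$, so $T_t$ is rooted. For $B\in\mathcal W(G)$, consider the quadratic form
$$\sum_{v}B_{vv}\,y_v^2\;+\;2\sum_{e=ab\in E(G)}B_{ab}\,x_{u_e}x_{v_e}\;+\;2t\sum_{uv\in F}x_ux_v .\tag{2}$$
Let $N_t(B)$ be its symmetric matrix in the variables $y$. For $t\ne0$, let $M_t(B)$ be its symmetric matrix in the variables $x$. Then
$$N_t(B)=T_t^\top M_t(B)\,T_t .\tag{3}$$

*In the variables $y$.* The matrix $N_t(B)$ is affine in $B$ and polynomial in $t$. At $t=0$ we have $x_v=y_a$ for all $v\in V_a$, so (2) becomes $y^\top By$. Thus
$$N_0(B)=B.\tag{4}$$

*In the variables $x$.* Substitute $y_v=(x_v-x_{p(v)})/t$ when $v$ has a parent, and $y_v=x_v$ otherwise. The off-diagonal entries of $M_t(B)$ are then
$$-B_{vv}/t^2\ \text{ on }vp(v),\qquad B_{ab}\ \text{ on }u_ev_e\ \ (e=ab),\qquad t\ \text{ on }F,\tag{5}$$
and zero elsewhere. So $M_t(B)$ always lies in $\mathcal W(H)$. It lies in $\mathcal S(H)$ for all $B$ in a neighbourhood of $A$ that does not depend on $t$.

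### Step 3. The minimization

Let $\mathcal Z$ be the set of symmetric matrices $Z$ with $\operatorname{null}Z\ge k$ and $\operatorname{null}Z(i)\ge\ell$. It is closed and contains $A$. For each $t\ne0$, choose $(B_t,Z_t)\in\mathcal W(G)\times\mathcal Z$ minimizing
$$f_t(B,Z)=\|N_t(B)-Z\|+\|B-A\|^2 .$$
A minimizer exists because $f_t$ is continuous and has compact sublevel sets.

By (4), $f_t(B_t,Z_t)\le f_t(A,A)\to0$ as $t\to0$. Hence $B_t\to A$, then $N_t(B_t)\to A$, and so $Z_t\to A$. Rank cannot drop under a small perturbation. Therefore, for all small $t\neq 0$,
$$M_t(B_t)\in\mathcal S(H)\quad\text{and}\quad Z_t\text{ has nullity pair exactly }(k,\ell).\tag{6}$$

**Claim.** *For all small $t\ne0$, no symmetric $X$ with $\|X\|=1$ satisfies both of the following:*

(a) *$Z_tX$ vanishes outside row $i$;*

(b) *$|\langle X,\,N_t(D)-N_t(0)\rangle|\le 2\|B_t-A\|\,\|D\|$ for all $D\in\mathcal W(G)$.*

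*Proof.* Otherwise there are such matrices along a sequence $t\to0$. A subsequence converges to some $X$ with $\|X\|=1$. In the limit, (a) says that $AX$ vanishes outside row $i$. By (4), condition (b) becomes $\langle X,D\rangle=0$ for all $D\in\mathcal W(G)$. So $X$ is a witness for $A$, a contradiction. $\square$

### Step 4. Two applications of the Claim

Fix $t\neq0$ small enough for (6) and the Claim, and put $A'=M_t(B_t)\in\mathcal S(H)$.

**$A'$ has nullity pair $(k,\ell)$.** By (1), (3) and (6), it suffices to show that $\Delta=N_t(B_t)-Z_t$ is zero. Suppose not. Then the norm is differentiable at $\Delta$, with gradient $X=\Delta/\|\Delta\|$. We vary each argument of $f_t$ in turn.

Let $j\ne i$, let $m$ be any vertex, and put $Q_s=I+s\,e_je_m^\top$. For $|s|<1$ this matrix is rooted, so $Q_s^\top Z_tQ_s\in\mathcal Z$ by (1). Minimality gives
$$0=\frac{d}{ds}\Big|_{s=0}f_t(B_t,\,Q_s^\top Z_tQ_s)=-\langle X,\ e_me_j^\top Z_t+Z_te_je_m^\top\rangle=-2\,(Z_tX)_{jm}.$$
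This is (a). For $D\in\mathcal W(G)$, since $N_t$ is affine, minimality also gives
$$0=\frac{d}{ds}\Big|_{s=0}f_t(B_t+sD,\,Z_t)=\langle X,\,N_t(D)-N_t(0)\rangle+2\langle B_t-A,\,D\rangle .$$
By the Cauchy–Schwarz inequality this implies (b), contradicting the Claim. Hence $\Delta=0$, that is, $Z_t=T_t^\top A'T_t$.

**$A'$ has the SNIP.** Suppose $Y$ is a witness for $A'$. Put $X=T_t^{-1}YT_t^{-\top}$, scaling $Y$ so that $\|X\|=1$. Since $A'Y$ vanishes outside row $i$ and $T_t^\top e_i=e_i$, the matrix
$$Z_tX=T_t^\top(A'Y)\,T_t^{-\top}=(A'Y)\,T_t^{-\top}$$
vanishes outside row $i$. This is (a). For every $D\in\mathcal W(G)$, including $D=0$, equation (3) gives
$$\langle X,N_t(D)\rangle=\langle Y,M_t(D)\rangle=0,$$
because $M_t(D)\in\mathcal W(H)$. So (b) holds too, again contradicting the Claim.

This proves Theorem 1. $\blacksquare$

## 3. Further consequences of the proof

**The lemmas of [1].** The extended supergraph lemma and the decontraction lemma are special cases of Theorem 1. The supergraph lemma says in addition that $A'$ can be taken arbitrarily close to $A$ when $G$ is a spanning subgraph of $H$. In that case the branch sets are single vertices and $T_t=I$, so $A'=Z_t\to A$.

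**Inertia, signs and several roots.** Let $R$ be a set of vertices, possibly empty. Define the *$R$-SNIP* by replacing "outside row $i$" with "outside the rows in $R$" in the definition of the SNIP. For $R=\varnothing$ this is the strong Arnold property. Write $A(S)$ for $A$ with the rows and columns in $S$ deleted.

**Theorem 2.** *Let $G$ be a minor of $H$ with branch sets $V_a$, and let $R\subseteq V(G)\cap V(H)$ satisfy $r\in V_r$ for all $r\in R$. Suppose $A\in\mathcal S(G)$ has the $R$-SNIP. Then there is $A'\in\mathcal S(H)$ with the $R$-SNIP such that, for every $S\subseteq R$, the matrices $A'(S)$ and $A(S)$ have the same nullity and the same number of negative eigenvalues. If $A$ is negative on all edges of $G$, then $A'$ can be chosen negative on all edges of $H$.*

*Proof.* Call an invertible $T$ rooted if $T^\top e_r=e_r$ for all $r\in R$. For $S\subseteq R$, such a $T$ preserves the subspace of vectors vanishing on $S$. So $(T^\top ZT)(S)$ is congruent to $Z(S)$, which replaces (1).

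Identify each $r\in R$ with itself in Step 1, and in Step 3 take
$$\mathcal Z=\{Z=Z^\top:\ \operatorname{null}Z(S)\ge\operatorname{null}A(S)\text{ for all }S\subseteq R\}.$$
Read "the rows in $R$" for "row $i$", "$j\notin R$" for "$j\ne i$", and the list of nullities $(\operatorname{null}Z(S))_{S\subseteq R}$ for the nullity pair. Steps 1–4 then give $A'\in\mathcal S(H)$ with the $R$-SNIP and the required nullities.

Padding adds only positive eigenvalues. After padding, $Z_t(S)\to A(S)$, and these matrices have equal nullity for small $t$. By continuity of eigenvalues they then have equal inertia. The matrix $A'(S)$ is congruent to $Z_t(S)$, so it has that inertia as well. For the last assertion, take $t<0$ and read the signs from (5). $\blacksquare$

For $R=\varnothing$, the statement of Theorem 2 is known [3]. It contains the minor monotonicity of the parameters $\mu$ [6], $\nu$ [7] (for real matrices) and $\xi$ [4]. The argument above therefore proves these results too without the implicit function theorem.
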